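# Counting Homomorphisms from Minor-Free Graphs: A Short Proof via Hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Lovász (1967), a graph is determined up to isomorphism by the numbers of homomorphisms it receives from all graphs. Neuen and Seppelt (LICS 2026) proved that homomorphisms from graphs of bounded vortex-free Hadwiger number do not suffice. Using the graph minor structure theorem, Kristjánsson, Moore, Neuen, Roberson, Seppelt, and Young (2026) extended this to every class excluding a minor, which confirmed a conjecture of Roberson.

We give a short elementary proof of both results. We show that the two Cai–Fürer–Immerman graphs of the $d$-dimensional hypercube receive equally many homomorphisms from every $K_{d+1}$-minor-free graph. The proof builds a clique minor directly in any graph that distinguishes them. It needs no structure theorem and no separate argument for planar graphs.

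## 1 Introduction

Lovász [10] proved that the homomorphism counts $\hom(F,G)$, with $F$ ranging over all graphs, determine a graph $G$ up to isomorphism. Restricting $F$ gives relaxations of isomorphism. For a graph class $\mathcal F$, one calls $G$ and $H$ *homomorphism indistinguishable over $\mathcal F$* if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$.

Dvořák [6] identified this relation for graphs of bounded treewidth with equivalence in counting logic with boundedly many variables. Mančinska and Roberson [11] identified it for planar graphs with quantum isomorphism. Both relations are strictly coarser than isomorphism [4, 2].

### 1.1 Weak Roberson Conjecture: Known Proofs and a Shorter One

Roberson [14, Conjecture 5] conjectured that the same holds for every graph class excluding a minor. The main theorem of Neuen and Seppelt establishes this for the classes built from graphs of bounded genus by adding boundedly many apices and taking clique-sums. Section 4 recalls the precise definition.

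**Theorem 1.1** (Neuen and Seppelt [13, Theorem 1.2]). *Let $k\ge 0$. Some pair of non-isomorphic graphs is homomorphism indistinguishable over the class of graphs of vortex-free Hadwiger number at most $k$.*

Their proof analyses the CFI graphs of Cai, Fürer, and Immerman [4] by means of Roberson's oddomorphisms, and it follows the construction of the class in three steps.

1. Oddomorphisms preserve planarity. This was first derived from the characterisation of quantum isomorphism [11, 14]. It now has a short proof from the strong Hanani–Tutte theorem [9, Section 3].
2. Surfaces and apices are reduced to the planar case, using the behaviour of oddomorphisms under minors [14] and the additivity of the genus [3].
3. Clique-sums are handled by a separator lemma for oddomorphisms.

To our knowledge, this argument, with the Hanani–Tutte proof of the first step, has been the simplest route to Theorem 1.1. Kristjánsson, Moore, Neuen, Roberson, Seppelt, and Young [9] recently extended it to a proof of the full conjecture. They add a group-theoretic analysis of vortices and then apply the Robertson–Seymour structure theorem.

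We replace all of these steps by a single extremal argument, which proves the conjecture in the following explicit form.

**Theorem 1.2.** *Let $d\ge1$. The two CFI graphs of the $d$-dimensional hypercube, which have $2^{2d-1}$ vertices each, are non-isomorphic and homomorphism indistinguishable over all $K_{d+1}$-minor-free graphs.*

Theorem 1.1 follows by taking $d=2k+6$, because graphs of vortex-free Hadwiger number at most $k$ have no $K_{2k+7}$ minor (Fact 4.1). The edge bound from Euler's formula, which enters this routine fact, is the only external result that we use for either theorem.

### 1.2 Analysing CFI Graphs via Clique Models

Suppose that $F$ distinguishes the two CFI graphs. Then, for some colouring of $F$ by vertices of the hypercube, a certain linear system over $\mathbb F_2$ has no solution. We confine this obstruction to a connected set $R\subseteq V(F)$ and one colour $v$. It survives when $R$ is cut along a set that avoids the colour $v$.

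We keep $R$ surrounded by the branch sets of a clique minor. Each branch set is assigned its own coordinate of the hypercube, in which the colours of its vertices next to $R$ differ from $v$. An unused coordinate splits $R$ into two parts. Either the first part contains a new branch set, or the second part contains a separator that an old branch set can absorb. Since an unused coordinate of $v$ may be flipped freely, we can cut inside either part, and $R$ shrinks. The process can only stop when all $d$ coordinates are in use. Then $R$ is the last branch set of a $K_{d+1}$ minor.

Several ingredients come from earlier work.

- The version of the CFI graphs and the counting argument in Section 2.2 are Roberson's [14, Section 3].
- Moving the twist of a CFI graph along the base graph is standard [4, 5]. Arguments about colours missing from a separator, related to our Lemma 3.3, are used for treewidth in [13, Section 4] and [8].
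- Growing a clique minor around a shrinking connected set is the method of Alon, Seymour, and Thomas [1].
- The absorption of a minimal separator into a branch set (Claim 3.5) is taken from Illingworth, Scott, and Wood [7, Section 3].

What is new is the assignment of hypercube coordinates to branch sets. It lets the method of [1, 7] run without any bound on the sizes of the separators.

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite and simple, and $[d]=\{1,\dots,d\}$. Let $F$ be a graph and $R\subseteq V(F)$. We write $N(R)$ for the set of vertices outside $R$ that have a neighbour in $R$. The set $R$ is *connected* if it is non-empty and $F[R]$ is connected. The *components* of $R$ are the vertex sets of the connected components of $F[R]$. If $R'$ is a component of $R\setminus X$, then

$$N(R')\subseteq N(R)\cup X. \tag{1}$$

Two disjoint sets are *adjacent* if an edge joins them. A *clique model* is a possibly empty family of pairwise disjoint and pairwise adjacent connected sets, called *branch sets*. Thus, $K_t$ is a minor of $F$ if, and only if, $F$ has a clique model with $t$ branch sets.

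### 2.2 CFI Graphs

Fix $d\ge1$ and let $e_1,\dots,e_d$ be the standard basis of $\mathbb F_2^d$. The *hypercube* $Q_d$ has vertex set $\mathbb F_2^d$, and $v$ is adjacent to $v+e_i$ for every $i\in[d]$.

**Definition 2.1.** For $c\in\mathbb F_2$, the *CFI graph* $G_c$ has as vertices the pairs $(v,s)\in\mathbb F_2^d\times\mathbb F_2^d$ with

$$\sum_{i\in[d]}s_i=\begin{cases}c,&\text{if }v=0,\\0,&\text{otherwise.}\end{cases}$$

Vertices $(v,s)$ and $(v',s')$ are adjacent if $v'=v+e_i$ and $s_i=s'_i$ for some $i\in[d]$.

Both graphs have $2^d\cdot2^{d-1}$ vertices. For example, if $d=2$, then $G_0$ consists of two $4$-cycles and $G_1$ is an $8$-cycle.

Let $\varphi\colon F\to Q_d$ be a homomorphism. We call $\varphi(a)$ the *colour* of $a\in V(F)$. An edge $ab$ of $F$ has *direction* $i$ if $\varphi(b)=\varphi(a)+e_i$. A *labelling* with respect to $\varphi$ is a map $\sigma\colon V(F)\to\mathbb F_2^d$ such that

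$$\sigma(a)_i=\sigma(b)_i\quad\text{for all } i\in[d]\text{ and all edges }ab\text{ of direction }i.$$

Let $\operatorname{odd}(\sigma)$ be the set of vertices $a$ with $\sum_i\sigma(a)_i=1$. A subset of $V(F)$ is *realisable* if it equals $\operatorname{odd}(\sigma)$ for some labelling $\sigma$.

The labellings form a vector space, and $\operatorname{odd}(\sigma+\tau)=\operatorname{odd}(\sigma)\mathbin{\triangle}\operatorname{odd}(\tau)$. Hence the empty set is realisable, and symmetric differences of realisable sets are realisable.

**Lemma 2.2** (cf. [14, Section 3]). *A graph $F$ satisfies $\hom(F,G_0)\ne\hom(F,G_1)$ if, and only if, there is a homomorphism $\varphi\colon F\to Q_d$ for which $\varphi^{-1}(0)$ is not realisable.*

*Proof.* The homomorphisms $F\to G_0$ are exactly the maps $a\mapsto(\varphi(a),\sigma(a))$, where $\varphi\colon F\to Q_d$ is a homomorphism and $\sigma$ is a labelling with $\operatorname{odd}(\sigma)=\emptyset$. The homomorphisms $F\to G_1$ have the same description with $\operatorname{odd}(\sigma)=\varphi^{-1}(0)$.

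Fix $\varphi$. The labellings of the first kind form a vector space. Those of the second kind form a coset of this space if $\varphi^{-1}(0)$ is realisable, and otherwise there are none. So $\varphi$ contributes equally to both counts in the former case, and strictly more to $\hom(F,G_0)$ in the latter. Summing over $\varphi$ proves the lemma. ∎

**Corollary 2.3.** *It holds that $\hom(Q_d,G_0)\ne\hom(Q_d,G_1)$. In particular, $G_0\not\cong G_1$.*

*Proof.* Let $\varphi$ be the identity on $Q_d$. Every labelling satisfies $\sum_v\sum_i\sigma(v)_i=0$, because the terms $\sigma(v)_i$ and $\sigma(v+e_i)_i$ cancel. Hence realisable sets have even size, and $\varphi^{-1}(0)=\{0\}$ is not realisable. ∎

## 3 Excluding Minors

This section proves the following lemma.

**Lemma 3.1** (Hypercube lemma). *Let $\varphi\colon F\to Q_d$ be a homomorphism. If $\varphi^{-1}(0)$ is not realisable, then $K_{d+1}$ is a minor of $F$.*

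*Proof of Theorem 1.2 (assuming Lemma 3.1).* The graphs $G_0$ and $G_1$ are non-isomorphic by Corollary 2.3. By Lemmas 2.2 and 3.1, every graph $F$ with $\hom(F,G_0)\neq\hom(F,G_1)$ has a $K_{d+1}$ minor. ∎

For the rest of the section, fix a homomorphism $\varphi\colon F\to Q_d$.

### 3.1 Twisted Pairs

**Definition 3.2.** For $R\subseteq V(F)$ and $v\in\mathbb F_2^d$, let $R_v=R\cap\varphi^{-1}(v)$. The pair $(R,v)$ is *twisted* if $R_v$ is not realisable.

We need two rules. The first shrinks the set and the second changes the colour.

**Lemma 3.3.** *Let $(R,v)$ be twisted.*

*(a) If $X\subseteq R$ contains no vertex of colour $v$, then $(R',v)$ is twisted for some component $R'$ of $R\setminus X$.*

*(b) Let $j\in[d]$ and $w=v+e_j$. If $N(R)$ contains no vertex of colour $v$ or $w$, then $(R,w)$ is twisted.*

*Proof.* (a) The set $R_v$ is the disjoint union of the sets $R'_v$ over all components $R'$ of $R\setminus X$. If these were all realisable, then $R_v$ would be realisable.

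(b) Let $K=R_v\cup R_w$. Put $\sigma(a)=e_j$ for $a\in K$ and $\sigma(a)=0$ otherwise. To see that $\sigma$ is a labelling, only edges $ab$ of direction $j$ with $a\in K$ need to be checked. For such an edge, $b$ has colour $v$ or $w$, so $b\notin N(R)$. Hence $b\in R$, and so $b\in K$, as required.

Therefore $K=\operatorname{odd}(\sigma)$ is realisable. Since $R_v=K\mathbin{\triangle}R_w$ is not realisable, neither is $R_w$. ∎

### 3.2 Enclosures

**Definition 3.4.** An *enclosure* is a triple $(R,v,(U_i)_{i\in I})$ with $I\subseteq[d]$ such that

- **(E1)** $R$ is connected and $(R,v)$ is twisted,
- **(E2)** $(U_i)_{i\in I}$ is a clique model in $F-R$, and
- **(E3)** for every $a\in N(R)$, there is an $i\in I$ with $a\in U_i$ and $\varphi(a)_i\ne v_i$.

*Proof of Lemma 3.1.* By assumption, $(V(F),0)$ is twisted. Lemma 3.3(a) with $X=\emptyset$ gives a component $R$ of $V(F)$ such that $(R,0)$ is twisted. Since $N(R)=\emptyset$, this is an enclosure with $I=\emptyset$.

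Among all enclosures, choose $(R,v,(U_i)_{i\in I})$ with $|R|$ minimum. Discarding branch sets that are not adjacent to $R$ preserves (E1)–(E3), so we may assume that $R$ is adjacent to every $U_i$. If $I=[d]$, then $U_1,\dots,U_d,R$ is a clique model and we are done.

Suppose instead that there is some $j\in[d]\setminus I$. We construct an enclosure with a smaller first entry, which is a contradiction.

Let $w=v+e_j$. Then $w_i=v_i$ for all $i\in I$. By (E3), no vertex of $N(R)$ has colour $v$ or $w$. By Lemma 3.3(b), both $(R,v)$ and $(R,w)$ are twisted.

Call a subset of $R$ *full* if it is connected and adjacent to $U_i$ for every $i\in I$. In particular, $R$ is full. Let

$$B=\{a\in R\mid\varphi(a)_j\ne v_j\}.$$

**Case 1: Some full set is disjoint from $B$.** Call this set $U_j$. Every $a\in U_j$ satisfies $\varphi(a)_j=v_j\ne w_j$, so $U_j$ contains no vertex of colour $w$. By Lemma 3.3(a), there is a component $R'$ of $R\setminus U_j$ such that $(R',w)$ is twisted.

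Then $(R',w,(U_i)_{i\in I\cup\{j\}})$ is an enclosure. Indeed, (E1) holds by the choice of $R'$, and (E2) holds because $U_j$ is full. For (E3), let $a\in N(R')$. By (1), there are two possibilities.

- If $a\in U_j$, then $\varphi(a)_j\ne w_j$.
- If $a\in N(R)$, then $a\in U_i$ and $\varphi(a)_i\ne v_i=w_i$ for some $i\in I$.

As $U_j\neq\emptyset$, we have $|R'|<|R|$, a contradiction.

**Case 2: Every full set meets $B$.** Let $Y\subseteq B$ be inclusion-minimal such that every full set meets $Y$. Since $R$ is full, $Y\ne\emptyset$. No vertex of $Y$ has colour $v$. By Lemma 3.3(a), there is a component $R'$ of $R\setminus Y$ such that $(R',v)$ is twisted.

The connected set $R'$ avoids $Y$, so it is not full. Hence there is an $\ell\in I$ such that $U_\ell$ is not adjacent to $R'$. We enlarge $U_\ell$ so that it contains $Y$, and give it the index $j$ in place of $\ell$.

**Claim 3.5.** *There is a connected set $U_j$ with $U_\ell\cup Y\subseteq U_j\subseteq U_\ell\cup(R\setminus R')$.*

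*Proof of Claim.* Let $y\in Y$. By the minimality of $Y$, there is a full set $Z$ with $Z\cap Y=\{y\}$. The graph $F[Z]$ contains a path $P_y$ from a vertex of $N(U_\ell)$ to $y$. If $P_y$ has more than one vertex, then $V(P_y)\setminus\{y\}$ is a connected subset of $R\setminus Y$ adjacent to $U_\ell$. It therefore lies in a component of $R\setminus Y$ other than $R'$. Since also $y\notin R'$, the path $P_y$ avoids $R'$ in any case. Take $U_j=U_\ell\cup\bigcup_{y\in Y}V(P_y)$. ◁

Let $I'=(I\setminus\{\ell\})\cup\{j\}$. Then $(R',v,(U_i)_{i\in I'})$ is an enclosure. Again, (E1) holds by the choice of $R'$. For (E2), the set $U_j$ is adjacent to the other branch sets because it contains $U_\ell$. It is disjoint from them and from $R'$ because it lies in $U_\ell\cup(R\setminus R')$. For (E3), let $a\in N(R')$ and apply (1).

- If $a\in Y$, then $a\in U_j$ and $\varphi(a)_j\ne v_j$.
- If $a\in N(R)$, then $a\in U_i$ and $\varphi(a)_i\ne v_i$ for some $i\in I$. Here $i\ne\ell$, because $U_\ell$ is not adjacent to $R'$.

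As $Y\ne\emptyset$, we have $|R'|<|R|$, a contradiction. ∎

## 4 Bounded Vortex-Free Hadwiger Number

It remains to check the standard fact that the classes in Theorem 1.1 exclude a clique minor. The parameter is due to Thilikos and Wiederrecht [15], and we use the conventions of [13].

The *genus* of a connected surface is its number of handles if it is orientable, and its number of crosscaps otherwise. For a disconnected surface, the genera of the components are added. The genus of a graph is the least genus of a surface in which it embeds.

Let $F_1$ and $F_2$ be graphs such that $S=V(F_1)\cap V(F_2)$ is a clique in both. A *clique-sum of size $|S|$* of $F_1$ and $F_2$ arises from $F_1\cup F_2$ by deleting any set of edges inside $S$.

A graph has *vortex-free Hadwiger number at most $k$* if it can be built by clique-sums of size at most $k$ from graphs that have genus at most $k$ after the deletion of at most $k$ vertices.

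**Fact 4.1.** *No graph of vortex-free Hadwiger number at most $k$ has a $K_{2k+7}$ minor.*

*Proof.* By Euler's formula, a graph with $n\geq3$ vertices embedded in a closed connected surface of Euler characteristic $\chi$ has at most $3(n-\chi)$ edges [12]. If $K_n$ has genus at most $k$, it embeds in such a surface with $\chi\ge2-2k$. Thus $\binom n2\le3(n-2+2k)$, that is, $(n-3)(n-4)\le12k$. This fails for $n=k+7$, since $k^2-5k+12>0$. The genus does not increase under taking minors, so graphs of genus at most $k$ have no $K_{k+7}$ minor.

A set of at most $k$ vertices meets at most $k$ branch sets of a clique model. Hence the graphs from which the clique-sums start have no $K_{2k+7}$ minor.

Finally, clique-sums create no larger clique minors. Consider a clique model in $F_1\cup F_2$, with $S$ as above. The sets $V(F_1)\setminus S$ and $V(F_2)\setminus S$ are not adjacent, so they cannot both contain a branch set. By symmetry, assume that every branch set meets $V(F_1)$, and intersect all branch sets with $V(F_1)$.

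The resulting sets are connected in $F_1$, because any detour through $F_2$ can be replaced by an edge of the clique $S$. They are pairwise adjacent in $F_1$, because two branch sets joined by an edge of $F_2$ both meet $S$. So $F_1$ has a clique model of the same size. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.2 with $d=2k+6$. By Fact 4.1, every graph of vortex-free Hadwiger number at most $k$ is $K_{d+1}$-minor-free. ∎

## 5 Conclusion

Every graph that distinguishes the CFI graphs of $Q_d$ has a $K_{d+1}$ minor. This statement gives both the main theorem of [13] and the weak Roberson conjecture, first proved in [9]. For $d\le3$, the order of the minor is best possible, since $Q_d$ distinguishes the two graphs and has no $K_{d+2}$ minor.

The longer proofs also give quantitative information that ours does not. Neuen and Seppelt [13] separate the relations for consecutive values of the genus and of the vortex-free Hadwiger number. By [9, Corollary 1.4], a graph whose homomorphism counts are determined by those from $K_t$-minor-free graphs has Hadwiger number polynomial in $t$, whereas our base graph $Q_{t-1}$ has exponentially many vertices. Can a polynomial bound also be obtained by growing a clique model directly?
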